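# The sharp memory threshold for the stability of nonlinear Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brémaud and Massoulié proved that a Hawkes process with a bounded Lipschitz rate function is stable, at any interaction strength, if its kernel has a finite first moment. For kernels of order $t^{-\beta}$ this means $\beta>2$. We show that, for rates also bounded away from zero, the true threshold is $\beta=3/2$. Above it there is a unique solution, and the process converges to it in total variation. For every $\beta<3/2$ we construct a single neuron, with rate function $2+\tanh$, that oscillates forever, and a two-neuron system with a continuum of stationary laws.

## 1. Introduction

Let $N=(N^1,\dots,N^d)$ be a multivariate point process on $\mathbb R$, and let $\mathcal F_t$ be its past up to time $t$. A *solution* of the Hawkes equation is a law under which $N^k$ has $\mathcal F_t$-intensity
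$$
\lambda^k_t=f_k\Big(\sum_l\int_{(-\infty,t)}h_{kl}(t-s)\,N^l(ds)\Big),\qquad t\in\mathbb R. \tag{1}
$$
Solutions are not assumed to be stationary. Throughout, $h_{kl}\in L^1(0,\infty)$, each $f_k$ is Lipschitz, and $0<\inf f_k\le\sup f_k<\infty$. Put $\bar h=\sum_{k,l}|h_{kl}|$ and $H(t)=\int_t^\infty\bar h$.

### Previous results

Brémaud and Massoulié [4] proved uniqueness of the stationary solution, and convergence to it, in two situations. The first is weak interaction, which for $d=1$ means $\mathrm{Lip}(f)\|h\|_1<1$. The second allows any interaction strength. It requires bounded rates (a positive lower bound is not needed) and
$$
\int_0^\infty t\,\bar h(t)\,dt<\infty. \tag{2}
$$
Karabash [14] relaxed the Lipschitz assumption, under conditions that still imply (2). Robert and Vignoud [17] proved existence for continuous rates. Duarte, Löcherbach and Ost [8] proved Harris recurrence for sums of Erlang kernels. Critical linear processes with heavy tails have many stationary laws [5], but their rate function $f(x)=x$ is neither bounded nor bounded away from zero.

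To our knowledge, (2) has remained the best general condition for (1) at arbitrary interaction strength, and the optimal decay was unknown.

More is known for general discrete-time chains with infinite memory. Non-uniqueness can occur [3, 11]. Square-summable variations imply uniqueness [13], and this is sharp [2]. A unique stationary law can fail to be weakly mixing [1]. However, the sharp example in [2] applies a separate nonlinear rule to the past at each of infinitely many scales. A Hawkes neuron sees only one linear functional of the past, through one fixed Lipschitz function, so that construction is unavailable.

### Results

**Theorem 1.** *Assume*
$$
\int_0^\infty \big(H(t)^2+t\,\bar h(t)^2\big)\,dt<\infty. \tag{3}
$$
*Then (1) has exactly one solution $\mu$, and it is stationary. For the process started at time $0$ from the empty past, the total variation distance between the law of $N|_{(t,\infty)}$ and its law under $\mu$ tends to $0$ as $t\to\infty$.*

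Our main result is the converse.

**Theorem 2.** *Let $f=2+\tanh$ and $\beta<3/2$. There are a smooth real kernel with $|h(t)|\le C(1+t)^{-\beta}$ and a frequency $\Omega>0$ with the following properties.*

*(a) The univariate equation with data $(f,h)$ has a solution that is $2\pi/\Omega$-periodic in law and satisfies*
$$
E\lambda_t=c_0+c_1\cos\Omega t\quad (t\in\mathbb R),\qquad c_1\ge 2/5.
$$
*It also has a stationary solution that is not weakly mixing.*

*(b) The bivariate equation with $f_1=f_2=f$, $h_{11}=h_{22}=h$ and $h_{12}=h_{21}=0$ has a continuum of stationary solutions.*

**Corollary.** *Let $h^*(t)=\sup_{s\ge t}\bar h(s)$ and $\gamma\ge0$. The condition $\int_0^\infty(1+t)^\gamma h^*(t)\,dt<\infty$ guarantees uniqueness of the solution for all systems (1) if and only if $\gamma\ge1/2$. The same holds for uniqueness of the stationary solution.*

Indeed, $\|H\|_2\le\int t^{1/2}\bar h$ by Minkowski's inequality, and $t\bar h(t)\le\|h^*\|_1$. So $\gamma\ge1/2$ gives (3). For $\gamma<1/2$, apply Theorem 2 with $\beta>1+\gamma$.

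Our kernel changes sign. We do not determine the threshold for nonnegative kernels, or for uniqueness among stationary solutions alone when $d=1$.

### Method

Theorem 1 adapts the absolute-continuity idea of Johansson and Öberg [13]; see also [9].

Theorem 2 builds on Löcherbach's analysis [16] of the oscillating Hawkes systems of [7]. She represents the memory by a finite Markovian cascade and treats the cascade as a degenerate small-noise perturbation of a limit cycle. She then shows that it can be steered cheaply near the cycle, provided one allows a shift along the orbit.

We use this idea at infinitely many scales inside one neuron. The small parameter is the ratio of two time scales, rather than the inverse population size. The quadratic cost of a control becomes a relative entropy, and controllability up to a shift becomes a coupling (Lemmas 6 and 7).

Suppose a finite cascade locks onto a periodic input of size $|a|$ in a time $b\approx|a|^{-2}$. We feed its output back, with weight $a$, through a filter of length $L$ slightly larger than $b$. This creates a limit cycle. By time-translation invariance its phase feels no restoring force, so the new system locks onto much weaker inputs. The main point is that the relation $b\approx|a|^{-2}$ survives this step. Iterating gives weight about $L^{-1/2}$ at lag $L$, which is the exponent $3/2$.

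We also use the corrector method of averaging [15] and phase reduction along isochrons, as in [10].

## 2. Two tools

We use two standard facts [6, 12]: the intensity determines the law of the future given the past, and Girsanov's formula holds for point processes. We write TV for total variation distance and KL for relative entropy.

**Lemma 1.** *Let $P,\tilde P$ be laws of point processes on $(0,t]$, $t\le\infty$. Suppose their intensities $\lambda,\tilde\lambda$, viewed as predictable functionals of the path, take values in a fixed compact subset of $(0,\infty)$.*

*(i) $2\,\mathrm{TV}(P,\tilde P)^2\le \mathrm{KL}(P|\tilde P)\le C\,E_P\int_0^t|\lambda-\tilde\lambda|^2$.*

*(ii) Let $d=1$ and $|\lambda_s-\tilde\lambda_s|\le\phi(s)$, with $\phi$ deterministic and $\|\phi\|_2\le1$. Then $\mathcal D=d\tilde P/dP$ satisfies $\|\mathcal D\|_{L^4(P)}\le C$.*

*(iii) Let $f=2+\tanh$, $\lambda_s=f(V_s)$ and $\tilde\lambda_s=f(V_s+\mathrm{Re}(\alpha e^{i\Omega s}))$, with $t\ge1$ and $|\alpha|^2t\le1$. Put $dM=dN-\lambda\,ds$ and $S=\int_0^te^{i\Omega s}(f'/f)(V_s)\,dM_s$. Then, under $P$,*
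$$
\|S\|_2\le C\sqrt t,\qquad \|\mathcal D-1-\mathrm{Re}(\alpha S)\|_2\le C|\alpha|^2t.
$$

*Proof.* Part (i) follows from Pinsker's inequality and the formula $\mathrm{KL}=E_P\int(\lambda\log(\lambda/\tilde\lambda)-\lambda+\tilde\lambda)$, summed over components.

For (ii), put $y=\tilde\lambda/\lambda$. The density process satisfies $\mathcal D_s=1+\int_0^s\mathcal D_-(y-1)\,dM$. For $p=2,4$, the compensator of $\mathcal D^p$ has density $\mathcal D^p\lambda(y^p-1-p(y-1))\le C\mathcal D^p\phi^2$. Hence $E\mathcal D_s^p\le\exp(C\|\phi\|_2^2)$.

In particular $\|\mathcal D_s-1\|_2\le C\|\phi\|_2$. Itô's isometry then gives $\|\mathcal D-1-\int(y-1)\,dM\|_2\le C\|\phi\|_2^2$. In case (iii), $y_s-1=(f'/f)(V_s)\,\mathrm{Re}(\alpha e^{i\Omega s})+O(|\alpha|^2)$, and one more use of the isometry finishes the proof. ∎

**Lemma 2.** *Equation (1) has a stationary solution. Suppose $h_n\to h$ in $L^1$, and $\mu_n$ is a stationary solution for $h_n$. Then there are a stationary solution $\mu$ for $h$ and a subsequence along which $E_{\mu_n}|\int\phi\,dN|\to E_\mu|\int\phi\,dN|$ for all complex $\phi\in L^1(\mathbb R)$.*

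*Proof.* Consider any sequence of laws with uniformly bounded intensities. On a bounded interval $I$, their densities with respect to the unit Poisson law are at most $C_I\,C^{N(I)}$. By weak $L^2$ compactness and a diagonal argument, a subsequence converges to a law $\mu$. The convergence holds against every function of $N|_I$ that is bounded by a polynomial in $N(I)$, for every $I$.

Equation (1) is equivalent to the identities
$$
E\Big[1_A\Big(N^k(s,t]-\int_s^t\lambda^k_u\,du\Big)\Big]=0,
$$
for $s<t$ and events $A\in\mathcal F_s$ depending on a bounded interval. Replacing the kernel by a bounded, compactly supported one changes the left side by at most $C(t-s)$ times the $L^1$ distance between the kernels. So these identities pass to the limit. The same approximation applies to $\phi$.

For existence, start from the empty past, shift the time origin to a uniform point of $[n,2n]$, and let $n\to\infty$. ∎

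## 3. Proof of Theorem 1

Let $\bar N=\sum_kN^k$ and
$$
J_t=\int_0^\infty\Big(\int_{(-\infty,t]}\bar h(t+s-u)\,\bar N(du)\Big)^2ds.
$$
Split $\bar N$ into its compensator and a martingale. The inner integral then has second moment at most $CH(s)^2+C\int_s^\infty\bar h^2$. By (3), $\sup_tEJ_t\le C$ for every solution, and also for the process started from the empty past.

Take two pasts at time $t$, with corresponding values $J_t$ and $J_t'$. By Lemma 1(i), the conditional laws of their entire futures satisfy
$$
\mathrm{KL}\le C(J_t+J_t'). \tag{4}
$$

Let $P,P'$ be solutions. By (4) and convexity of KL, their restrictions to $(t,\infty)$ have relative entropy at most $C$. Letting $t\to-\infty$ gives $\mathrm{KL}(P|P')\le C$. Thus any two solutions are equivalent.

If $A\in\bigcap_t\mathcal F_t$ and $P(A)>0$, then $P(\cdot\,|A)$ is a solution, so $P(A)=1$. Since $P$ and $P'$ have the same conditional laws given $\mathcal F_t$, the density $dP'/dP$ is $\mathcal F_t$-measurable for every $t$. It is therefore constant. With Lemma 2, this proves the first assertion.

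Now let $N$ start from the empty past, and let $N'\sim\mu$ be independent of it. Let $A$ be in the future tail $\sigma$-field. The conditional probabilities of $A$ given the two pasts at time $n$ converge almost surely to $1_A(N)$ and $1_A(N')$. By Fatou's lemma, $\liminf_n(J_n+J_n')<\infty$ almost surely. By (4), the two limits must coincide.

So the two laws agree on the tail $\sigma$-field. By reverse martingale convergence, their total variation distance on $\sigma(N|_{(t,\infty)})$ tends to $0$. ∎

## 4. Resonators and the proof of Theorem 2

From now on $d=1$ and $f=2+\tanh$. Fix $\kappa\in(0,1/10]$. The number $\varepsilon>0$ is a small absolute constant, chosen in Section 5.1.

A *cascade* is a list of $n\ge0$ modes $(a_j,\omega_j,L_j)\in\mathbb C\times\mathbb R\times[1,\infty)$. With a deterministic real input $u$, it defines a Markov process $x=(z_j)\in\mathbb C^n$ by
$$
dz_j=\Big(i\omega_j-\frac1{L_j}\Big)z_j\,dt+\frac{dN}{L_j},\qquad 
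\lambda_t=f\Big(\mathrm{Re}\sum_ja_jz_j(t-)+u(t)\Big).
$$
For $u=0$ this is the Hawkes process with kernel $\sum_jL_j^{-1}e^{-t/L_j}\mathrm{Re}(a_je^{i\omega_jt})$. Write $\|x\|=\max_j|z_j|$.

**Definition.** Consider a cascade, numbers $a\in\mathbb C\setminus\{0\}$, $\Omega>0$, $b\ge1$, $\rho>0$, and a function $g\in C^1([0,5],\mathbb C)$. Put
$$
Q=|a|^2b,\qquad G(re^{i\theta})=g(r)e^{i\theta}.
$$
Let $P^w_x$ be the law with initial state $x$ and input $\mathrm{Re}(awe^{i\Omega t})$. These data form an *$R$-resonator* if the following hold whenever $|w|\le5$ and $\|x\|,\|y\|\le R$.

- **(R0) Sizes.** $b\le R^{1/\kappa}$, $\;Q\le(bR)^{\kappa\varepsilon}$, $\;n+\sum|a_j|\le b$, and $L_j\le b/\log^2R$ for all $j$.
- **(R1) Mixing.** The laws of $N|_{(b/2,\infty)}$ under $P_x^w$ and $P_y^w$ are within $1/R$ in total variation.
- **(R2) Response.** $\big|E_x^w\,b^{-1}\int_{(b,2b]}e^{-i\Omega t}N(dt)-G(w)\big|\le1/R$.
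- **(R3) Shape.** $g(0)=0$, $\;g(\rho)=\rho$, and $\sup|g'|+\mathrm{Lip}(g')\le R^{2\varepsilon}$. Moreover, $\mathrm{Re}\,g(r)\ge5r/4$ on $[0,\rho/2]$ and $|g'|\le1/2$ on $[\rho/4,5]$.

**Proposition 3.** *There are an absolute constant $C_0$ and a number $R_*(\kappa)$ with the following property. Take an $R$-resonator with $R\ge R_*$, $\Omega\in[1/2,2]$ and $\rho\in[1/2,1]$. Let $C_0\le K\le\sqrt{\log R}$. Append the mode $(a,\Omega,L)$ with $L=Rb$, and call its coordinate $z$.*

*(a) The enlarged cascade is an $R_+$-resonator for some data $a_+,\Omega_+,b_+,\rho_+,g_+$, where*
$$
R_+=b_+^\kappa,\qquad R^2b\le b_+\le R^3b,\qquad|\Omega_+-\Omega|\le1/R,\qquad|\rho_+-\rho|\le C_0/K.
$$

*(b) There is a time $\ell$ such that, without input and from any state with coordinates bounded by $R^3$, we have $P(|z(\ell)|\ge0.45)\ge1-1/R$.*

We prove this in Section 5.

### Proof of Theorem 2

We may assume $\beta>1$. Put $\gamma=\beta-1$, and choose $\kappa$ so that $\gamma(1+\kappa)<1/2-\kappa$.

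**The first resonator.** Let
$$
F(y)=\frac1{2\pi}\int_0^{2\pi}\tanh(y\cos\theta)\cos\theta\,d\theta .
$$
Then $F(0)=0$, $F(\infty)=2/\pi$ and $0<F'(y)\le C/y^2$. Take the empty cascade, with $\Omega_0=1$, $b_0=2\pi$ and $g(r)=F(a_0r)$, where $a_0>0$ is large and fixed.

The driven process is Poisson, so (R1) and (R2) hold with no error. There is $\rho_0\in[0.6,0.7]$ with $g(\rho_0)=\rho_0$, and the last two inequalities of (R3) hold because $a_0$ is large. So this is an $R_0$-resonator for all large $R_0$.

**Iteration.** Apply Proposition 3 repeatedly, with $K_j=100\,C_0(j+1)^2$ at step $j\ge0$. We have $R_1\ge R_0^{2\kappa}$, and $R_{j+1}\ge R_j^{1+2\kappa}$ for $j\ge1$. Hence, if $R_0$ is large, the hypotheses on $R_j,K_j,\Omega_j,\rho_j$ hold at every step.

We obtain modes $(a_j,\Omega_j,L_j)_{j\ge0}$ with $\Omega_j\to\Omega>0$. For $j\ge1$,
$$
L_j=b_j^{1+\kappa},\qquad |a_j|\le b_j^{\kappa-1/2},
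$$
so $\sum|a_j|L_j^\gamma<\infty$. Define
$$
h(t)=\sum_{j\ge0}L_j^{-1}e^{-t/L_j}\,\mathrm{Re}(a_je^{i\Omega_jt}).
$$
This function is smooth. Since $L^{-1}e^{-t/L}\le CL^\gamma(1+t)^{-1-\gamma}$ for $L\ge1$, it satisfies $|h(t)|\le C(1+t)^{-\beta}$.

**Long-range order.** Let $\mu_j$ be a stationary solution for the kernel made of the modes $0,\dots,j$. Let $\mu$ be a limit as in Lemma 2. Under $\mu_j$ each coordinate has mean modulus at most $3$. So all coordinates are bounded by $R_j^3$ with probability tending to $1$. Proposition 3(b) and stationarity give $E_{\mu_j}|z_j(0)|\ge2/5$ for large $j$.

For fixed $L\ge1$, put $Z_L(t)=L^{-1}\int_{(-\infty,t]}e^{(i\Omega-1/L)(t-s)}N(ds)$. Integration by parts gives
$$
z_j(0)=\frac L{L_j}Z_L(0)+\Big(1+iL(\Omega_j-\Omega)-\frac L{L_j}\Big)\frac1{L_j}\int_0^\infty e^{(i\Omega_j-1/L_j)s}Z_L(-s)\,ds.
$$
Thus $E_{\mu_j}|z_j(0)|\le(1+o(1))E_{\mu_j}|Z_L(0)|$ as $j\to\infty$. It follows that $E_\mu|Z_L(0)|\ge2/5$ for every $L$.

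The same integration by parts gives
$$
Z_L(0)=\frac{Z_1(0)}L+\Big(1-\frac1L\Big)\frac1L\int_0^\infty e^{(i\Omega-1/L)s}Z_1(-s)\,ds.
$$
Let $\sigma_t$ be the time shift. By the mean ergodic theorem, $Z_L(0)$ converges in $L^2(\mu)$ as $L\to\infty$. The limit $Z$ is the orthogonal projection of $Z_1(0)$ onto the eigenspace $\{Y:Y\circ\sigma_t=e^{i\Omega t}Y\text{ for all }t\}$.

Since $E_\mu|Z|\ge2/5$, the law $\mu$ is not weakly mixing. The variable $Z$ is $\mathcal F_0$-measurable. By the eigenvalue relation it is $\mathcal F_t$-measurable for every $t$, up to null sets.

**The solutions.** Let $W=Z/|Z|$, with $W=0$ where $Z=0$. The eigenvalue relation gives $E_\mu W=E_\mu W^2=0$. A density that is $\mathcal F_t$-measurable for all $t$ does not change the intensity. Hence $(1+\mathrm{Re}\,W)\mu$ is a solution, and it is $2\pi/\Omega$-periodic. Moreover,
$$
E_\mu|Z|=E_\mu[\overline WZ_1(0)]=\int_0^\infty e^{(i\Omega-1)s}E_\mu[\overline W\lambda_{-s}]\,ds=E_\mu[\overline W\lambda_0].
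$$
So this solution has mean intensity $E_\mu\lambda_0+E_\mu|Z|\cos\Omega t$. This proves (a).

For (b), the laws $(1+\mathrm{Re}(e^{i\theta}W_1\overline W_2))\,\mu\otimes\mu$, for $\theta\in[0,2\pi)$, are stationary solutions. They are distinct, because they give $\overline W_1W_2$ the mean $\frac12e^{i\theta}\mu(Z\ne0)^2$. ∎

## 5. Proof of Proposition 3

### 5.1 Conventions

Constants $c,C$ are absolute, and $C_p$ depends only on $p$. All estimates are uniform over resonators and hold for $R$ large in terms of $\kappa$.

A quantity is *negligible* if it is $O(R^{-p})$ for every $p$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $A\lesssim B$, or $A=O_*(B)$, if $|A|\le R^{C\varepsilon}B$; for random $A$ this is meant w.o.p. By (R0), $Q\lesssim1$. Only finitely many factors $R^{C\varepsilon}$ occur below, and we fix $\varepsilon$ so that each is less than $R^{1/1000}$.

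Martingales are stopped at the first failure of a bound known to hold w.o.p. All variables have moments polynomial in $R$, so these exceptional events contribute negligibly to expectations.

Put
$$
\eta=1/R=b/L,\qquad k_1=\lceil R\log^2R\rceil,\qquad k_2=\lceil R^{1.8}\rceil,\qquad\ell=k_2b.
$$
*Block $k$* is the interval $(kb,(k+1)b]$, and $E_k$ is conditional expectation at the *block time* $kb$. "All $k$" always means all $k\le R^5$.

A state $(x,z)$ of the enlarged cascade is called

- *bounded* if $\|x\|,|z|\le R^3$;
- *regular* if $\|x\|\le R$ and $|z|\le4$;
- *near* if it is regular and $\big||z|-\rho\big|\le R^{-1/2+\varepsilon}$.

We consider inputs of the form
$$
u(t)=\mathrm{Re}(ave^{i\Omega t})+u_1(t),\qquad|v|\le R^{-0.95},\qquad\sup|u_1|\le|a|R^{-1+\varepsilon}.
$$
The input is *weak* if $v=0$. We will use two elementary facts.

**(F1)** $N$ is a thinning of a Poisson process of rate $3$. So $\nu_k=N(\text{block }k)/b$ satisfies $E_k\nu_k^p\le C_p$. Also, $|z_j(t)|$ is at most $e^{-t/L_j}|z_j(0)|+3(1-e^{-t/L_j})$ plus a term with $L^p$ norm at most $C_pL_j^{-1/2}$, and likewise for $z$. Hence, from a bounded state, w.o.p. the state is regular at all block times with $k\ge k_1$. From a regular state with $|z|\le3$, this holds for all $k\ge0$.

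**(F2)** Call two states *matched* if $\|x-\tilde x\|\le e^{-(\log^2R)/4}$. By (R0), such a difference contributes negligibly to $\int_0^\infty|\lambda-\tilde\lambda|^2$ along any common future path. If two copies begin a block in regular states and have the same points in its second half, then they are matched at its end, outside an event of negligible probability.

### 5.2 Averaging

Define
$$
m(t)=e^{-i\Omega t}z(t),\qquad m_k=m(kb),\qquad Y_k=\frac1b\int_{\text{block }k}e^{-i\Omega t}N(dt),
$$
and the corrected variable
$$
w_k=m_k+v+\eta E_kY_k .
$$
Note that $|E_kY_k|\le3$. Put $B(w)=G(w)-w$.

**Lemma 4.** *If the state at time $kb$ is regular, then*
$$
w_{k+1}-w_k=\eta\,\big(B(w_k)+v+\zeta_k+e_k\big). \tag{5}
$$
*Here $e_k\lesssim1/R$ and $E_k|e_k|\lesssim1/R$, and*
$$
\zeta_k=Y_k+E_{k+1}Y_{k+1}-E_k(Y_k+Y_{k+1}) \tag{6}
$$
*is a martingale difference with $E_k|\zeta_k|^p\le C_p$.*

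*Proof.* We have $L\,dm=e^{-i\Omega t}dN-m\,dt$. Hence
$$
m_{k+1}-m_k=\eta(Y_k-m_k)+O(\eta^2(1+\nu_k)),
$$
and $|m(t)-m_k|\le C\eta(1+\nu_k+\nu_{k+1})$ on blocks $k$ and $k+1$.

On these two blocks, compare the process with the *frozen* one: the old cascade with input $\mathrm{Re}(a(m_k+v)e^{i\Omega t})$. The cost in Lemma 1(i) is $O_*(Q/R^2)$, so
$$
\mathrm{TV}(\text{true},\text{frozen})\lesssim1/R. \tag{7}
$$
Since $Y_{k+1}\lesssim1$, (R2) and the rotation equivariance of $G$ give $E_kY_{k+1}=G(m_k+v)+O_*(1/R)$. Finally,
$$
w_{k+1}-w_k=\eta(E_kY_{k+1}-m_k+\zeta_k)+O(\eta^2(1+\nu_k)).
$$
Since $\mathrm{Lip}(G)\lesssim1$ and $w_k=m_k+v+O(\eta)$, this proves (5). ∎

### 5.3 Attraction to the cycle

**Lemma 5.** *(a) From a near state, $|w_k|-\rho\lesssim R^{-1/2}$ for all $k$.*

*(b) With a weak input and from any bounded state, w.o.p. the state is near at all block times with $k\ge k_2$.*

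Part (b) implies Proposition 3(b).

*Proof.* Put $r_k=|w_k|$. While the state is regular and $r_k\ge\rho/4$, Taylor's formula and (5) give
$$
r_{k+1}-\rho=(1-\eta)(r_k-\rho)+\eta\,\mathrm{Re}(g(r_k)-\rho)+\eta\zeta_k'+O(\eta R^{-0.9}),
$$
where $\zeta'_k$ is the component of $\zeta_k$ along $w_k$. By (R3), $|g(r_k)-\rho|\le|r_k-\rho|/2$.

By Burkholder's inequality, each sum $\eta\sum_{j\le l<k}(1-\eta)^{k-1-l}\zeta_l'$ has $L^p$ norm at most $C_pR^{-1/2}$. So w.o.p. all these sums are at most $R^{-1/2+\varepsilon/2}$ in modulus. Variation of constants and induction on $k$ give
$$
|r_k-\rho|\le(1-\eta/2)^{k-j}|r_j-\rho|+4R^{-1/2+\varepsilon/2}, \tag{8}
$$
provided $r_l\ge\rho/4$ for $j\le l<k$.

The steps of $r_k$ are $O_*(1/R)$. Applying (8) from the last index with $r_j\ge\rho/3$ shows that, once $r$ has reached $\rho/3$, it does not fall below $\rho/4$. This proves (a). It also shows that, from $k_1$ blocks after $r$ reaches $\rho/3$ in a regular state, the state is near at all block times.

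It remains to escape from the origin. Let the input be weak, and start from a regular state with $|z|<0.35\rho$. While $|m_k|<0.4\rho$, (5) and (R3) give
$$
E_kr_{k+1}\ge|E_kw_{k+1}|\ge(1+\eta/4)r_k-\eta R^{-0.9}.
$$
So $(1+\eta/4)^{-k}(r_k-4R^{-0.9})$ is a submartingale until $|m_k|$ reaches $0.4\rho$. The factor $(1+\eta/4)^{-k_1}$ is negligible. If $|z|\ge R^{-0.55}$, optional stopping shows that $0.4\rho$ is reached within $k_1$ blocks with probability at least $cR^{-0.55}$.

If $|z|<R^{-0.55}$, compare with the law $\tilde P$ started from $(x,R^{-0.55})$. Along a common path, the two values of $m(t)$ differ by at most $2R^{-0.55}e^{-t/L}$. The cost $\|\phi\|_2^2$ in Lemma 1(ii) is therefore at most $2QR^{-0.1}\le1$. Hölder's inequality gives $\tilde P(A)\le CP(A)^{3/4}$ for every event $A$.

In both cases, $|m_k|$ reaches $0.35\rho$ within $k_1$ blocks with probability at least $R^{-0.74}$. By the Markov property, w.o.p. one of $\lceil R^{0.75}\rceil$ successive attempts succeeds. Add $k_1$ blocks to become regular and $k_1$ blocks to become near. The total is less than $k_2$. ∎

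### 5.4 The phase, and coupling near the cycle

Put
$$
\Lambda=1-\mathrm{Re}\,g'(\rho)\in[\tfrac12,\tfrac32],\qquad\tau=\frac{\mathrm{Im}\,g'(\rho)}{\rho\Lambda},\qquad\chi=\tau-\frac i\rho .
$$
Then $1\le|\chi|\le3$. Define the *phase*
$$
\Theta(w)=\arg w+\tau(|w|-\rho)\pmod{2\pi},
$$
with $\arg 0=0$. With $r=|w|$ close to $\rho$, its differential satisfies
$$
D\Theta(w)B(w)=\frac{\mathrm{Im}\,g(r)}r+\tau(\mathrm{Re}\,g(r)-r)\lesssim(r-\rho)^2,\qquad D\Theta(\rho e^{i\theta})v=\mathrm{Re}(\chi ve^{-i\theta}).
$$
Start from a near state, and let $\theta=\Theta(z)$. Lemmas 4 and 5(a) give
$$
\Theta(w_{k+1})-\Theta(w_k)=\eta\,D\Theta(w_k)(v+\zeta_k)+O_*(R^{-2}). \tag{9}
$$
Summing and using Burkholder's inequality, we obtain
$$
w_k-\rho e^{i\theta}\lesssim R^{-1/2}+\sqrt k/R\qquad(k\le k_2). \tag{10}
$$

**Lemma 6.** *Take two near initial states whose phases differ by at most $R^{-0.9}$, and a common weak input. Then the laws of $N|_{(k_1b,\infty)}$ are within $O_*(R^{-1/4})$ in total variation.*

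*Proof.* We couple the processes block by block. If the states are matched at the start of a block, we use a maximal coupling of the whole block. Otherwise we use a maximal coupling of its second half, and fill in the first halves with their conditional laws. Each copy keeps its transition law at block times.

Put $w_*=\rho e^{i\theta}$, where $\theta$ is the phase of the first state. By (10), both $w_k$ and $\tilde w_k$ equal $w_*+O_*(R^{-1/2})$ for $k\le k_1$. In particular $m_k-\tilde m_k\lesssim R^{-1/2}$.

At matched states, Lemma 1(i) shows that the laws of the next two blocks are within $O_*(R^{-1/2})$. At unmatched states, the same bound holds for the second half of the next block. To see this, freeze both copies by (7), change one frozen input into the other by Lemma 1(i), and apply (R1).

Consequently, for each $1\le k\le k_1$, the states are matched at time $kb$ and the points in block $k$ coincide, with probability $1-O_*(R^{-1/2})$. On that event $Y_k=\tilde Y_k$, and the conditional expectations in (6) differ by $O_*(R^{-1/2})$. Therefore
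$$
E|\zeta_k-\tilde\zeta_k|^2\lesssim R^{-1/2}\qquad(1\le k<k_1). \tag{11}
$$
For $k=0$ this expectation is at most $C$.

Put $\Delta_k=w_k-\tilde w_k$ and $A=\mathrm{Id}+\eta DB(w_*)$. Linearising (5) at $w_*$ gives
$$
\Delta_{k+1}=A\Delta_k+\eta(\zeta_k-\tilde\zeta_k)+O_*(R^{-2}).
$$
In radial and tangential coordinates,
$$
DB(w_*)=\begin{pmatrix}-\Lambda&0\\ \mathrm{Im}\,g'(\rho)&0\end{pmatrix}.
$$
Its eigenspace for $-\Lambda$ is $\ker D\Theta(w_*)$. Hence $\|A^k\|\le C$. Also, up to a negligible term, $|A^{k_1}\Delta_0|\le C|D\Theta(w_*)\Delta_0|\le CR^{-0.9}$. By (11) and orthogonality of martingale differences,
$$
E|\Delta_{k_1}|\lesssim R^{-0.9}+\eta\,(1+k_1R^{-1/2})^{1/2}+k_1R^{-2}\lesssim R^{-3/4}.
$$

Finally, suppose the states are matched at time $k_1b$. Along a common future path, $m-\tilde m$ decays at rate $1/L$. By Lemma 1(i), the laws of the entire futures are within $C|a|\sqrt L\,|m_{k_1}-\tilde m_{k_1}|$, plus a negligible term. Since $|a|\sqrt L\lesssim R^{1/2}$, taking expectations proves the lemma. ∎

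### 5.5 Phase increments

Let $\xi\in(-\pi,\pi]$ represent $\Theta(m(\ell))-\Theta(m(0))$. For the initial state $(0,\rho)$ and zero input, define
$$
\delta=E\xi,\qquad q=E\xi^2,\qquad\Omega_+=\Omega+\delta/\ell .
$$

**Lemma 7.** *We have $\delta\lesssim R^{-0.2}$ and*
$$
cR^{-0.2}/Q\le q\le CR^{-0.2}. \tag{12}
$$
*Start from any near state, of phase $\theta$, with input $\mathrm{Re}(ave^{i\Omega_+t})$, where $|v|\le R^{-1+\varepsilon}$. Then $\xi\lesssim R^{-0.1}$ and*
$$
E\xi=\delta+\frac\ell L\,\mathrm{Re}(\chi ve^{-i\theta})+O_*(R^{-0.25}),\qquad E\xi^2=q+O_*(R^{-0.3}). \tag{13}
$$

It matters that the upper bound in (12) has no factor $R^{C\varepsilon}$. This is what preserves (R0).

*Proof.* **Step 1: rough bounds.** Sum (9) and use (10). For any near state and any input allowed in Section 5.1,
$$
\xi=\frac\ell L\,\mathrm{Re}(\chi ve^{-i\theta})+\mathcal M+O_*(R^{-0.2}). \tag{14}
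$$
Here $\mathcal M$ is a martingale sum, with mean zero and $\|\mathcal M\|_p\le C_p\eta\sqrt{k_2}\le C_pR^{-0.1}$. This gives the bounds on $\xi$ and $\delta$, and the upper bound on $q$.

**Step 2: shifting along the orbit.** Take zero input and a near state $X$ of phase $\theta$. Run the process from $(0,\rho)$ for the time $t_0\in[0,2\pi/\Omega)$ with $\Omega t_0\equiv\theta$. Over a bounded time, $m$ moves by $O_*(1/R)$. So the resulting state is w.o.p. near, with phase $\theta+O_*(1/R)$. For the same reason, measuring $\xi$ over $[t_0,t_0+\ell]$ instead of $[0,\ell]$ changes it by $O_*(1/R)$.

By Lemma 6, we can couple this shifted process with the one started from $X$ so that their points agree after time $k_1b$, with probability $1-O_*(R^{-1/4})$. When they agree, the values of $z$ at time $\ell$ differ negligibly, and the two increments differ by $O_*(1/R)$. In any case both increments are $O_*(R^{-0.1})$. Hence, for every near $X$ and zero input,
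$$
E_X\xi=\delta+O_*(R^{-0.35}),\qquad E_X\xi^2=q+O_*(R^{-0.45}). \tag{15}
$$

**Step 3: linear response.** Let $E^v$ denote expectation from $X$ with input $\mathrm{Re}(ave^{i\Omega t})$. By Lemma 1(iii) with $t=\ell$,
$$
E^v\xi-E^0\xi=\mathrm{Re}\big(v\,aE^0[\xi S]\big)+O_*(R^{1.7}|v|^2). \tag{16}
$$
Compare (16) with the expectation of (14), for all $v$ of modulus $R^{-0.95}$. Both errors are then $O_*(R^{-0.2})$, so
$$
aE^0[\xi S]=\frac\ell L\,\chi e^{-i\theta}+O_*(R^{0.75}). \tag{17}
$$
For $X=(0,\rho)$, the Cauchy–Schwarz inequality now gives $R^{0.8}/2\le C|a|\sqrt{q\ell}$. This is the lower bound in (12).

Now let $|v|\le R^{-1+\varepsilon}$. Equations (15)–(17) give the first formula in (13) for the input at frequency $\Omega$. This input changes the law on $(0,\ell]$ by $O_*(R^{-0.1})$ in total variation, which gives the second formula.

Finally, replacing $\Omega$ by $\Omega_+$ changes the input on $[0,\ell]$ by at most $|av\delta|$. It therefore changes the law by $O_*(R^{-0.3})$, and the effect is absorbed in the errors of (13). ∎

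### 5.6 The new resonator

Define
$$
\alpha=-\frac{i\,a\,qKL}{2\chi\ell},\qquad T=\frac\ell q,\qquad b_+=\ell\Big\lceil\frac{\exp((\log R)^{3/4})}q\Big\rceil,\qquad Q_+=|\alpha|^2b_+ .
$$
The weight $a_+$ will be $\alpha$ times a complex number of modulus one.

**Sizes.** By (12), $cR^2b\le T\le CQR^2b$. Hence $R^2b\le b_+\le R^3b$, and $R^{2\kappa}\le R_+\le R^2$. Also $|\Omega_+-\Omega|\le1/R$.

The upper bound in (12) gives $|\alpha|\le C|a|K/R$ and
$$
Q_+\le CK^2e^{(\log R)^{3/4}}Q\le R^{\kappa\varepsilon}(bR)^{\kappa\varepsilon}\le b_+^{\kappa\varepsilon}=R_+^\varepsilon. \tag{18}
$$
The remaining parts of (R0) follow from $b+1+|a|\le b_+$ and $L\le b_+/R$.

**The phase diffusion.** Drive the enlarged cascade with $\mathrm{Re}(\alpha we^{i\Omega_+t})$, where $|w|\le5$. This input is weak. From a bounded initial state, the states at the times $l\ell$, $l\ge1$, are w.o.p. near by Lemma 5. Put
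$$
\varphi_l=\Theta(z(l\ell))-\Omega_+l\ell-\arg w .
$$
Apply Lemma 7 at time $l\ell$, with $v=(\alpha/a)we^{i\Omega_+l\ell}$. The increment $\varphi_{l+1}-\varphi_l$ equals $\xi-\delta$. Conditionally on a near state at time $l\ell$,
$$
\begin{aligned}
E[\varphi_{l+1}-\varphi_l]&=-\tfrac12\,qK|w|\sin\varphi_l+O(qR^{-0.04}),\\
E[(\varphi_{l+1}-\varphi_l)^2]&=q+O(qR^{-0.04}),\\
E|\varphi_{l+1}-\varphi_l|^3&=O(qR^{-0.04}).
\end{aligned}\tag{19}
$$
Below we use that $e^{CK}=R^{o(1)}$, since $K\le\sqrt{\log R}$.

**Mixing.** Let $\mathrm{mix}(t)$ be the supremum of the total variation distance between the laws of $N|_{(t,\infty)}$, over $|w|\le5$ and pairs of bounded initial states.

Run two copies independently. From time $\ell$ on, lift the difference of their phases at block times to a real sequence $U$ starting in $[0,2\pi)$. Its steps are $O_*(1/R)$. Sample $U$ at the times $l\ell$. By (19) and Taylor's formula, while $U\in[0,2\pi]$ the conditional mean increment of $e^{6KU}$ is at least
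$$
q\,e^{6KU}\big(36K^2-30K^2-o(1)\big)\ge q.
$$
By optional stopping and Markov's inequality, $U$ leaves $[0,2\pi]$ before time $e^{CK}T$ with probability at least $0.9$. To do so it must pass, at some block time, within $R^{-0.9}$ of a multiple of $2\pi$.

At the first such block time, apply Lemma 6. This shows that $\mathrm{mix}(t_1)\le1/2$ for some multiple $t_1$ of $b$ with $T\le t_1\le e^{CK}T$.

Next, couple two copies so that their points agree on $(t_1,2t_1]$ with probability at least $1/2$. When they agree, their states at time $2t_1$ differ negligibly. By Lemma 1(i), so do the laws of their futures. When they do not agree, their states are still w.o.p. bounded. Thus
$$
\mathrm{mix}(t+2t_1)\le\tfrac12\,\mathrm{mix}(t)+\text{negligible}.
$$
Since $b_+/t_1\ge\log^3R$, the quantity $\mathrm{mix}(b_+/2)$ is negligible. This proves (R1).

**Response.** Put
$$
Y_j^+=\frac1{b_+}\int_{(jb_+,(j+1)b_+]}e^{-i\Omega_+t}N(dt).
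$$
Let $\hat G(w)$ be the mean of $Y_1^+$ from the zero state, with input $\mathrm{Re}(\alpha we^{i\Omega_+t})$. By mixing, every bounded initial state gives the same mean, up to a negligible error.

Restart the process at a time $t_0\in[0,2\pi/\Omega_+)$. This rotates $w$ by $e^{i\Omega_+t_0}$, while shifting the window by $t_0$ changes the mean by $O(1/b_+)$. Hence
$$
\hat G(we^{i\theta})=e^{i\theta}\hat G(w)+O(1/b_+)\qquad\text{for all }\theta. \tag{20}
$$
In particular $\hat G(0)=O(1/b_+)$. So (R2) holds with weight $\alpha$ and the function $\hat g(r)=\hat G(r)-\hat G(0)$. Restarting at time $(j-1)b_+$ and using (20), we also get, for $w=r\in[0,5]$,
$$
EY_j^+=\hat g(r)+O(1/b_+)\qquad(1\le j\le R). \tag{21}
$$

Apply Lemma 1(iii) with $t=2b_+$. For $r'$ close to $r$, it gives
$$
|\hat g(r')-\hat g(r)-(r'-r)p(r)|\le CQ_+(r'-r)^2
$$
for some $p(r)$ with $|p(r)|\le C\sqrt{Q_+}$. So $\hat g'=p$, and exchanging $r$ and $r'$ bounds its Lipschitz constant. By (18),
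$$
\sup|\hat g'|+\mathrm{Lip}(\hat g')\le C(1+Q_+)\le R_+^{2\varepsilon}. \tag{22}
$$

**Shape.** Let $I(y)$ be the mean of $\cos\varphi$ under the probability density proportional to $e^{y\cos\varphi}$ on the circle. Then $I(0)=0$, $I'(y)>0$ is the variance of $\cos\varphi$, and $I''$ is bounded. Laplace's method gives $1-I(y)\le C/y$ and $I'(y)\le C/y^2$.

Take $w=r\in[0,5]$, and consider the equation on the circle
$$
\tfrac12\big(\psi''-Kr\sin\varphi\;\psi'\big)=e^{i\varphi}-I(Kr).
$$
Its right side has mean zero for the weight $e^{Kr\cos\varphi}$. Two integrations therefore give a solution with $\|\psi\|_{C^3}\le e^{CK}$. By (19),
$$
E\psi(\varphi_{l+1})-E\psi(\varphi_l)=q\,\big(Ee^{i\varphi_l}-I(Kr)+O(R^{-0.03})\big).
$$
Sum over the $l$ for which $l\ell$ lies in the window $[b_+,(\lfloor R\rfloor+1)b_+)$. There are at least $\lfloor R\rfloor/q$ of them. So the average of $Ee^{i\varphi_l}$ over these $l$ is $I(Kr)+O(R^{-0.03})$.

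Put $y(t)=e^{-i\Omega_+t}z(t)$. By (10), $y(t)=\rho e^{i\varphi_l}+O_*(R^{-0.1})$ on $[l\ell,(l+1)\ell]$. Moreover,
$$
e^{-i\Omega_+t}dN=L\,dy+\big(1+iL(\Omega_+-\Omega)\big)y\,dt,\qquad L(\Omega_+-\Omega)\lesssim1/R.
$$
Average this identity over the same window, take expectations, and use (21). We obtain
$$
\hat g(r)=\rho I(Kr)+O(R^{-0.03})\qquad(0\le r\le5). \tag{23}
$$
The derivatives of both functions have Lipschitz constants $O_*(1)$, by (22). Difference quotients with step $R^{-0.015}$ therefore give
$$
\hat g'(r)=\rho KI'(Kr)+O(R^{-0.01}). \tag{24}
$$

By (23) and the intermediate value theorem, there is $\rho_+=\rho+O(1/K)$ with $|\hat g(\rho_+)|=\rho_+$. Put
$$
e^{i\vartheta}=\rho_+/\hat g(\rho_+)=1+O(R^{-0.03}),\qquad a_+=e^{i\vartheta}\alpha,\qquad g_+=e^{i\vartheta}\hat g .
$$
This rotation preserves (R0), (R1), (R2) and (22). It gives $g_+(0)=0$ and $g_+(\rho_+)=\rho_+$.

It remains to check the last two inequalities in (R3), taking $C_0$ large. By (24),
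$$
|g_+'|\le C/K+O(R^{-0.01})\le1/2\qquad\text{on }[\rho_+/4,5].
$$
Integrating (24) from $0$ gives
$$
\mathrm{Re}\,g_+(r)\ge(1-o(1))\rho I(Kr)-CR^{-0.01}r .
$$
Choose $y_0$ with $I(y_0)=0.9$. If $Kr\le y_0$, then $I(Kr)\ge cKr$. If $Kr\ge y_0$ and $r\le\rho_+/2$, then $\rho I(Kr)\ge0.9\rho\ge3r/2$. In both cases $\mathrm{Re}\,g_+(r)\ge5r/4$.

This proves (R3), and completes the proofs of Proposition 3 and Theorem 2. ∎
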